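# Onset of strain chaos in a driven magnetostrictive ribbon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the field equations for strain and magnetization proposed by Sarmah and Ananthakrishna for a driven magnetostrictive ribbon. All spatial modes are kept, and the material constants stay fixed while a field is swept. Near the point where the lowest elastic and magnetic modes soften together, we prove arbitrarily long period-doubling sequences in the dc field, quasiperiodicity followed by chaos in the ac field, and sustained chaos on an open parameter set. Our main result locates the onset of chaos, meaning the first horseshoe, under an added near-resonant field. For one ribbon and one perturbation amplitude, chaos is induced at small detuning and suppressed at large detuning, and both shifts are computed. This is the order seen in experiment. Earlier simulations of the model gave the reverse.

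## I. Introduction

Few driven systems show as many nonlinear effects as a magnetostrictive ribbon. Vohra and co-workers observed a period-doubling (PD) route to chaos in the dc field and a quasiperiodic (QP) route in the ac field [1]. They also found that a weak field near half the drive frequency can induce or suppress chaos, depending on its detuning [2]. Normal forms describe the effect of such a field on a single bifurcation [3], but do not derive it from the material.

Sarmah and Ananthakrishna [4,5] introduced coupled equations for strain and magnetization and found all three phenomena numerically. Their work leaves three gaps:

1. The simulations use one spatial mode.
2. To obtain the PD route, the elastic constant $\beta$ is made to depend on the dc field through the fitted rule $\beta=1+10h_{dc}$.
3. Chaos is suppressed at small detuning and induced at large detuning. As they point out, this is the reverse of the experiment.

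Here we close these gaps analytically in an asymptotic regime of their field equations. We show that these equations contain a periodically forced Lorenz system. We then bound its onset of chaos from both sides, by constructing chaotic solutions above the threshold and proving convergence below it.

Several ingredients have precedents. Holmes and Marsden proved the existence of horseshoes for a forced beam equation [6]. Lorenz-type systems are known to arise in parametric instabilities [7] and as normal forms [8]. Creation and suppression of chaos in the forced Lorenz system were studied numerically in [9], and suppression by fast parametric forcing was explained by averaging in [10]. The weakly dissipative limit used below was exploited by Robinson [11] and by Ovsyannikov and Turaev [12]. Our contributions are the reduction of the untruncated ribbon equations and the two-sided determination of the shifted onset.

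## II. The Model

On $0<y<L$, let $D=-\partial_y^2$ with a Dirichlet condition at $0$ and a Neumann condition at $L$. Its lowest mode is the function $\sin ky$, $k=\pi/2L$, used in [4]. The field equations of [4] are

$$
\begin{aligned}
\epsilon_{tt}&=-D\big[\tau_\epsilon\epsilon-2\beta\epsilon^3+\epsilon^5+D\epsilon+\gamma\epsilon_t-\xi\big(p\epsilon m^2+\tfrac{1-p}{2}m\big)\big],\\
m_t&=-\Gamma\big[\tau_cm+m^3+Dm-h(t)-\xi\big(p\epsilon^2m+\tfrac{1-p}{2}\epsilon\big)\big],
\end{aligned}\tag{1}
$$

with $h=h_{dc}+h_{ac}\sin\omega t+h_r\sin\omega_rt$. The length $L$ is arbitrary. In all our results $\beta,\gamma,\Gamma,\xi>0$ and $0<p<1$.

### A. Reduction to three variables

For small $s>0$, put $\epsilon=su$, $m=sv$, $\tau=kst$, and

$$
\tau_\epsilon=-k^2+s^2\theta,\quad \tau_c=-k^2+s^2\chi,\quad \gamma=\frac{sg}{k},\quad \Gamma=\frac{kG}{s},\quad \xi p=\zeta,\quad \xi(1-p)=2s^2c .
$$

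Let $K=D/k^2$, with eigenvalues $K_n=(2n-1)^2$. With primes for $d/d\tau$, Eq. (1) becomes

$$
\begin{aligned}
&u''+gKu'+K[\theta+k^2s^{-2}(K-1)]u=Kf,\qquad f=2\beta u^3-s^2u^5+\zeta uv^2+cv,\\
&v'=-G[\chi v+k^2s^{-2}(K-1)v+v^3-\zeta u^2v-cu-h/s^3].
\end{aligned}
$$

Let $A,B$ be the components of $u,v$ along $(2/\sqrt3)\sin ky$, and let $F=2\sqrt3\,h/\pi s^3$. Dropping the other modes and letting $s\to0$ gives

$$
\begin{aligned}
A''+gA'+\theta A&=2\beta A^3+\zeta AB^2+cB,\\
B'&=-G[\chi B+B^3-\zeta A^2B-cA-F(\tau)].
\end{aligned}\tag{2}
$$

The terms $A^3$ and $AB^2$ have signs opposite to those in the single-mode equations printed in [4,5]. We follow the field equations.

**Lemma 1.** *Fix the parameters of (2), a time $T$, and a compact set of initial data whose solutions exist up to time $T$. The higher modes have a Hilbert space coordinate $W$ such that, for $\|W\|\le1$ and elapsed times $0\le\tau\le T$, the evolution of (1) differs by $O(\sqrt s)$ from the product of the evolution of (2) and a linear map $S(\tau)$ of $W$. Here $\|S(\tau)\|\le e^{-9g\tau/2}$. The estimate is uniform in the initial time. It includes any fixed number of derivatives in the data and in the field amplitudes.*

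*Proof.* For $n\ge2$ set

$$
\varpi_n^2=K_n[\theta+k^2s^{-2}(K_n-1)]-\tfrac14g^2K_n^2,\qquad \psi_n=u_n+i\,\frac{u_n'+gK_nu_n/2}{\varpi_n}.
$$

Then $K_n/\varpi_n=O(s)$ uniformly in $n$, and

$$
\psi_n'=-(gK_n/2+i\varpi_n)\psi_n+i(K_n/\varpi_n)f_n .
$$

Define $W=s^{-1/2}(\psi_n,v_n)_{n\ge2}$, with the norm whose square is $s^{-1}\sum K_n(|\psi_n|^2+v_n^2)$. The higher modes of $u$ and $v$ then have $H^1$ norm $O(\sqrt s\|W\|)$. The $H^1$ functions vanishing at $0$ form an algebra. Hence $f$ is a bounded polynomial map into that space, and the lowest modes obey (2) up to $O(\sqrt s)$.

The linear elastic modes decay at rates $gK_n/2\ge9g/2$, and their forcing is $O(s)$. The linear magnetic modes decay at rates at least $c_1K_n/s^2$. Their propagator from $L^2$ to $H^1$ therefore has norm $O(s\tau^{-1/2}e^{-c_2\tau/s^2})$, whose time integral is $O(s^2)$.

Consequently the integral term in the variation-of-constants formula for $W$ is $O(\sqrt s)$, as are its derivatives on bounded sets. The contraction principle with parameters proves the claim. ∎

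### B. Reduction to a forced Lorenz system

With dots for derivatives in a slow time $\sigma$, consider

$$
\ddot x+\lambda\dot x-\rho x+x^3+xz=\eta\cos\delta\sigma,\qquad \dot z=-\alpha z+\kappa x^2. \tag{3}
$$

**Lemma 2.** *Fix $\lambda,\alpha,\kappa>0$ and bounded ranges of $\rho,\eta,\delta$. The material constants can be chosen so that (1) is approximated by (3), in the sense of Lemma 1, to any prescribed accuracy, with $\|S(\sigma)\|\le e^{-9\lambda\sigma/2}$. The velocity of $(x,\dot x,z)$ is approximated as well. The parameter $\rho$ is an increasing function of $h_{dc}$ at fixed $h_{ac}$ or, for another choice of constants, of $h_{ac}$ at fixed $h_{dc}$. Moreover $\eta\propto h_r$ and $\delta\propto\omega/2-\omega_r$.*

*Proof.* Take small parameters $\mu,\nu$, and constants $M,b,\theta_1$ to be fixed below. In (2) set

$$
\chi=0,\quad\zeta=\nu,\quad c=\sqrt\nu,\quad 2\beta=\nu^2b,\quad g=\nu\mu\lambda,\quad G=\nu\mu\alpha/M,\quad\theta=1+\nu\theta_1 .
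$$

Choose $GF=GF_0+2P\sin2\tau+R\Omega_r\sin\Omega_r\tau$, where $\Omega_r=1-\nu\mu\delta$. Write $\hat A=\sqrt\nu A$ and $B=Z-P\cos2\tau-R\cos\Omega_r\tau$. Then

$$
\begin{aligned}
\hat A''+\hat A&=\nu[-\mu\lambda\hat A'-\theta_1\hat A+b\hat A^3+\hat AB^2+B],\\
Z'&=-(\nu\mu\alpha/M)[B^3-\hat A^2B-\hat A-F_0].
\end{aligned}
$$

Put $\hat A=X\cos\tau+Y\sin\tau$, $\hat A'=-X\sin\tau+Y\cos\tau$ and $\sigma=\mu\nu\tau$. The near-identity change of variables of first-order averaging [13] gives, up to $O(\nu+R^2)$,

$$
\begin{aligned}
2\mu\dot X&=-\mu\lambda X-(\Sigma+ZP)Y+R\sin\delta\sigma,\\
2\mu\dot Y&=-\mu\lambda Y+(\Sigma-ZP)X-R\cos\delta\sigma,\\
(M/\alpha)\dot Z&=F_0-Z^3-\tfrac32ZP^2+\tfrac14(2Z-P)X^2+\tfrac14(2Z+P)Y^2,
\end{aligned}
$$

where $\Sigma=-\theta_1+Z^2+P^2/2+\frac34b(X^2+Y^2)$.

Let $Z_*$ solve $Z_*^3+\frac32Z_*P^2=F_0$, and define $\Theta(F_0,P)=Z_*P-Z_*^2-P^2/2$. For a dc sweep we work near $(Z_*,P)=(\frac12,2)$, and for an ac sweep near $(1,1)$. At both points $Z_*P=1$ and $j=2Z_*-P=\pm1$. Let $\Theta_0$ and $M$ be the values of $\Theta$ and $3Z_*^2+\frac32P^2$ at the chosen point. Then $\partial\Theta/\partial F_0=1/M$ at the first point and $\partial\Theta/\partial P=2/3$ at the second. So $\Theta=\Theta_0+2\mu^2\rho$ defines $\rho$ as an increasing function of the swept field.

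Finally choose

$$
q^2=8M\kappa/\alpha,\quad b=8/3q^2,\quad\theta_1=-\Theta_0+\mu^2\lambda^2/2,\quad R=2q\mu^3\eta,
$$

and substitute $X=\mu qx$, $Y=-\mu^2q(V+\lambda x/2)$, $Z=Z_*+2\mu^2jz$. We have $\Sigma+ZP=2+O(\mu^2)$ and

$$
\Sigma-ZP=2\mu^2(z+x^2-\rho-\lambda^2/4)+O(\mu^4).
$$

This gives $\dot x=V$ and Eq. (3), up to $O(\mu)$. Take $\mu$ small, then $\nu$ small, and then apply Lemma 1. ∎

One drive period reverses the sign of $(X,Y)$. For $\eta=0$, a hyperbolic equilibrium of (3) with $x\ne0$ is therefore a period-two response of the ribbon. Note also that $h_r/h_{ac}=O(\mu^3)$, so the perturbation is weak for every fixed $\eta$.

### C. Regular and chaotic dynamics

We call the dynamics *regular* on a set of initial data if every solution converges to one of finitely many periodic or quasiperiodic responses.

We call it *chaotic* if a return map with bounded return times has disjoint closed sets $N_0,N_1$ with the following property: for each binary sequence $(i_n)$, some orbit has its $n$th iterate in $N_{i_n}$ for all $n\ge0$.

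We obtain chaos by stretching [14]. Suppose every path crossing a box contains subpaths in $N_0$ and in $N_1$ whose images again cross the box. Nested subpaths then give the required orbits. A Smale horseshoe with one unstable direction supplies such a box. Stretching is expressed by strict inequalities, so it survives small time-dependent perturbations and the addition of the contracting variable $W$.

Hyperbolic orbits, nondegenerate period doublings, normally attracting circles and invariant cone fields also persist [15]. The dependence of $S$ on $s$ is harmless. Given a sequence of approximations, let each act on its own summand in the Hilbert sum of the $W$ spaces, with the linear maps $S$ acting on the other summands. This exhibits all of them as perturbations of one fixed map.

## III. Results

Each theorem uses its own material constants, and holds on an open set of them.

### A. Period doubling in the dc field

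**Theorem 1.** *For every $N$ there are material constants and an ac drive such that, as $h_{dc}$ increases with $h_r=0$, a stable periodic solution of (1) undergoes $N$ successive supercritical period doublings. At a larger $h_{dc}$ the dynamics is chaotic.*

*Proof.* In (2) take $\zeta=0$, $2\beta=G=1$, $\theta=2$, $\chi=c^2$, $B=\tilde B/c$ and $F=c\tilde F$. Then

$$
\tilde B'=-c^2(\tilde B-A-\tilde F+\tilde B^3/c^4).
$$

For large $c$ there is an attracting slow manifold [16]. On it, up to $O(c^{-2})$,

$$
A''+gA'+A-A^3=\tilde F .
$$

For small $\mu$ set $\sigma=\mu\tau$, $g=\mu g_1$ and

$$
\sqrt3A=1-\mu^2(Q-n^2/2),\qquad \sqrt3\tilde F=\tfrac23-\mu^4(n^4/4-f_1\sin\sigma).
$$

Thus $n>0$ decreases as $h_{dc}$ increases. Up to $O(\mu^2)$ we obtain the escape equation [17],

$$
\ddot Q+g_1\dot Q-n^2Q+Q^2=-f_1\sin\sigma .
$$

For small $g_1,f_1$, the Melnikov function along $Q=\frac32n^2\operatorname{sech}^2(n\sigma/2)$ is, up to a phase,

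$$
-\tfrac65g_1n^5+\frac{6\pi f_1}{\sinh(\pi/n)}\cos\sigma_0 .
$$

Choose $f_1/g_1$ so that its maximum vanishes at $n=\pi$. The function $n^5\sinh(\pi/n)$ has positive derivative there, because $\coth1<5$. So increasing $h_{dc}$ generically unfolds a quadratic homoclinic tangency of a dissipative saddle and creates transverse intersections [13].

Near such a tangency, rescaled return maps converge with their derivatives to the family $X\mapsto a-X^2$, with $a$ increasing in the direction that creates intersections [18]. The period doublings of that family are supercritical, by the negative Schwarzian derivative, and transverse in $a$ [19].

Any $N$ of these doublings therefore persist, as does a horseshoe at a larger $h_{dc}$. Restore in turn $\mu>0$, finite $c$, small $\zeta>0$ and small $s>0$. ∎

The constant $\beta$ stays fixed during this sweep. The initial period of the sequence may be a large multiple of the drive period.

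### B. Quasiperiodicity in the ac field

Put $\lambda=\kappa\ell$ and $z=\kappa w$ in (3), with $\kappa$ small and $\eta=0$. At $\kappa=0$ the energy

$$
E=\dot x^2/2-\rho x^2/2+x^4/4
$$

is conserved. Call one period of $x^2$ a *lap*, and let $w$ be the periodic solution of $\dot w=-\alpha w+x^2$. Since $-\oint x\dot xw=\frac12\oint\dot w^2$, the first-order energy gain per lap is $\kappa\mathcal G$, where

$$
\mathcal G(E,\rho)=\tfrac12\oint\dot w^2-\ell\oint\dot x^2 .
$$

Let $\mathcal R=\oint\dot w^2/\oint\dot x^2$, so that $\mathcal G$ has the sign of $\mathcal R-2\ell$. By scaling, $\mathcal R$ depends only on $E/\rho^2$ and $a=\alpha/\sqrt\rho$. Fourier series show that $\partial_a\mathcal R<0$. At the bottom of a well, $\mathcal R\to4/(a^2+2)$.

On the homoclinic orbit $x_h=\sqrt{2\rho}\operatorname{sech}\sqrt\rho\,\sigma$, Parseval's identity gives

$$
\mathcal G_0(\rho)=\rho^{3/2}\Big[\tfrac12J(a)-\tfrac43\ell\Big],\qquad
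J(a)=2\pi\int_{-\infty}^\infty\frac{\omega^4\,d\omega}{(a^2+\omega^2)\sinh^2(\pi\omega/2)} .
$$

From now on we take $\ell=3J(\alpha)/8$. Then $\mathcal G_0$ has the sign of $\rho-1$, and $\mathcal G_0'(1)=\alpha|J'(\alpha)|/4$.

**Theorem 2.** *There are material constants and a dc field such that, as $h_{ac}$ increases with $h_r=0$, Eq. (1) has in turn a stable period-two response, an attracting two-torus, and chaotic dynamics. The motion on the torus is quasiperiodic for a set of $h_{ac}$ of positive measure.*

*Proof.* Take $\alpha=1$, for which $\ell=8-3\pi^2/4$ [12]. Put $\rho_H=\ell/(2-2\ell)\approx0.74$. For $0<\rho<\rho_H$ we have $4/(a^2+2)<2\ell$, so the nonzero equilibria are stable when $\kappa$ is small.

For $\rho_H<\rho<1$, the function $\mathcal G$ is positive near the bottom of a well and negative near $E=0$. Since $\partial_a\mathcal R\neq0$, Sard's theorem shows that its zeros in $E$ are simple for almost every $\rho$. A zero with negative slope gives an attracting limit cycle for small $\kappa$, over an interval of $\rho$.

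The limiting period of this cycle is not constant in $\rho$. It equals $aT(E)$, where $T$ is the lap time in the variables scaled to $\rho=1$. If it were a constant $C$, analyticity would give $\mathcal R(E,C/T(E))=2\ell$ for all $-\frac14<E<0$. But as $E\to0$ along this curve, $\oint\dot w^2=\oint x^4-a^2\oint w^2\to16/3$ and $\oint\dot x^2\to4/3$. Thus $\mathcal R\to4\ne2\ell$, a contradiction.

The cycle persists as a smooth attracting circle of the stroboscopic map of (1), with nonconstant rotation number. Herman's theorem [20] states that a $C^1$ family of $C^3$ circle diffeomorphisms with nonconstant rotation number is conjugate to an irrational rotation on a parameter set of positive measure. This gives the quasiperiodic motion.

Finally, Theorem 1 and Eq. (3) of the present paper are independent, and chaos here comes from Ref. [12]. It is proved there that, for every small $\kappa$, the unforced system (3) with $\rho=1$ has a Lorenz attractor on an open set of parameters with $\alpha=1+O(\kappa)$ and $\ell=8-3\pi^2/4+O(\kappa)$. This attractor contains suspended horseshoes. These $O(\kappa)$ adjustments do not affect the preceding steps, and the horseshoes pass to (1) by stretching. ∎

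### C. Induced and suppressed chaos

We now take $\alpha$ small. Let $\mathcal D=\{E\le1,\ 0\le w\le6/\alpha\}$. This region contains both wells and the whole figure-eight separatrix.

We say that the onset of chaos is $\rho_*+O(b)$ if two things hold for some constant $C$. The dynamics on $\mathcal D$ is regular for $\frac23\le\rho<\rho_*-Cb$, and it is chaotic on an open interval beginning at $\rho_*+Cb$.

**Theorem 3.** *Fix $\delta_0>0$ and a sufficiently small $\alpha>0$. For all sufficiently small $\kappa$, with $\lambda=3\kappa J(\alpha)/8$, the onset of chaos in (3) is as follows.*

*(i) For $\eta=0$ it is exactly a number $\rho_h=1+O(\kappa)$.*

*(ii) For fixed $0<\delta\le\delta_0$ and $\eta\to0^+$ it is*

$$
\rho_h-C(\delta)\,\eta+O(\eta^2),\qquad C(\delta)>0,\qquad
\kappa C(\delta)=\frac{4\sqrt2\,\pi\delta\operatorname{sech}(\pi\delta/2)}{\alpha|J'(\alpha)|}+O(\kappa). \tag{4}
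$$

*(iii) For fixed $\eta>0$ and $\delta\to\infty$ it is*

$$
\rho_h+\Big(3+\frac\kappa\alpha\Big)\frac{\eta^2}{2\delta^4}+O(\delta^{-5}). \tag{5}
$$

*For any finite list of pairs $(\eta,\delta)$ covered by these cases, there are material constants for which a dc sweep of (1), with initial data in $\mathcal D\times\{\|W\|\le1\}$, has the same onsets to any prescribed accuracy.*

To compare the two regimes, fix a small $\delta$, then a small $\eta$, and then a second, large $\delta$. The same ribbon, at the same amplitude $h_r$, shows induced chaos at the first detuning and suppressed chaos at the second. Part (i) is a homoclinic explosion of the kind described by Kaplan and Yorke [21], and it is the reference point for the two shifts.

The proof needs two lemmas. The first excludes recurrence away from the separatrix.

**Lemma 3.** *For sufficiently small $\alpha$, $\mathcal G(E,\rho)<0$ on every nonconstant closed orbit with $E\le2$ and $\frac12\le\rho\le1$.*

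*Proof.* Since $\partial_a\mathcal R<0$, it suffices to treat $\rho=1$ and $E\le8$. We assume $\alpha\le1/20$.

Write $f=x^2$, let $T$ be the lap time, and put $I=\oint\dot x^2$ and $Q=\oint w^2$. Let $Q_0$ be the homoclinic value of $Q$. The virial and energy identities give $\oint f^2=4I-4ET$. Also $\oint\dot w^2=\oint f^2-\alpha^2Q$. On the homoclinic orbit $I=4/3$, so $2\ell=4-\frac34\alpha^2Q_0$. Hence

$$
2\mathcal G=-4ET-\alpha^2(Q-Q_0)+\tfrac34\alpha^2Q_0\big(I-\tfrac43\big). \tag{6}
$$

We will use the representation

$$
\alpha^2Q=\frac\alpha2\int_{\rm lap}\int_{\mathbb R}f(\sigma)f(\sigma')e^{-\alpha|\sigma-\sigma'|}\,d\sigma'd\sigma . \tag{7}
$$

Since $\int x_h^2=4$, its homoclinic version gives $\alpha^2Q_0\le8\alpha$.

First let $|E|$ be small, so that $e^{-T}\asymp|E|$. On the lap $|\sigma|\le T/2$, Gronwall's inequality gives $x-x_h=O(|E|e^{|\sigma|})$, and therefore $f-x_h^2=O(|E|)$. Also $I-\frac43=O(|E|T)$, since $dI/dE=T$.

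The part of (7) in which $\sigma'$ lies in the same lap is thus $\alpha^2Q_0+O(|E|T)$. On every lap $\int f\ge3$, so the other laps contribute at least

$$
9\alpha\sum_{n\ge1}e^{-\alpha(n+1)T}\ge 9e^{-2\alpha T}/T .
$$

By (6), $2\mathcal G\le C|E|T-c_1|E|^{1/10}/T$, with constants independent of $\alpha$. This is negative for $0<|E|\le E_0$, for some $E_0$ independent of $\alpha$.

Now let $|E|\ge E_0$, and write $\langle\cdot\rangle$ for the lap average. Since $\alpha^2Q\ge T\langle f\rangle^2$, Eq. (6) gives

$$
2\mathcal G/I\le-T(\langle f\rangle^2+4E)/I+6\alpha .
$$

Clearly $\langle f\rangle^2+4E>0$ when $E>0$. When $E<0$, averaging the identity $d^2\ln f/d\sigma^2=-f-4E/f$ gives

$$
\langle f\rangle=-4E\langle1/f\rangle>-4E/\langle f\rangle ,
$$

which is the same inequality. The quotient $T(\langle f\rangle^2+4E)/I$ tends to $2$ at the bottom of a well. By compactness it has a positive lower bound, and the lemma follows for small $\alpha$. ∎

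The second lemma treats the perturbed system

$$
\begin{aligned}
\dot x&=V+\kappa\Pi_1,\\
\dot V&=\rho x-x^3+\kappa(-\ell V-xw+\Pi_2),\\
\dot w&=-\alpha w+x^2+\kappa\Pi_3 ,
\end{aligned}\tag{8}
$$

for $\frac12\le\rho\le2$. Here $\Pi(x,V,w,\sigma)$ is smooth and periodic in $\sigma$, with any period. Its norm $\|\Pi\|$ is the supremum over $\sigma$ of its $C^6$ norm in $(x,V,w)$ on a fixed large ball. For small $\|\Pi\|$ there is a saddle periodic solution $O$ near the origin, with two unstable separatrices.

**Lemma 4.** *Take $\alpha$ as in Lemma 3, then $\kappa$ small, then $\|\Pi\|$ small. There are periodic functions $d_\pm(\sigma)$ that measure the splitting of the two separatrices from the stable manifold of $O$. Let $d_{\min}$ and $d_{\max}$ be their extreme values over $\sigma$ and both signs.*

*(a) $d_\pm=d(\rho)+O(\|\Pi\|)$, where $d=\mathcal G_0+O(\kappa)$ in $C^1$.*

*(b) If $d_{\max}<0$, the dynamics on a neighborhood of $\mathcal D$ is regular. It stays regular under the approximation of Lemma 2.*

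*(c) If $0<d_{\min}$, $d_{\max}\le3d_{\min}$, and $d_{\min}$ is small enough, the dynamics is chaotic.*

*Proof.* We choose small constants in the order $r,\Lambda_0,\kappa,\|\Pi\|$. Solutions starting near $\mathcal D$ satisfy $w\ge-\sqrt\kappa$, because $\dot w>0$ on that level.

*Step 1: coordinates near the saddle.* The linear rates at $\kappa=0$ are $\pm\sqrt\rho$ and $-\alpha$. Cut off the nonlinear terms outside a neighborhood of the box $|x|\le r$, $|V|\le3r$, $|w|\le7/\alpha$. They then have a small Lipschitz constant.

Since $\alpha\le1/20$, the invariant manifold theorem [16] gives two $C^4$ invariant graphs, depending smoothly on the parameters:

$$
V=\phi_\pm(x,w,\sigma)=\pm x\sqrt{\rho-x^2/2}+O(\kappa).
$$

The graph $\phi_-$ is the stable manifold of $O$. The graph $\phi_+$ is the extended unstable manifold, associated with the rates $\sqrt\rho$ and $-\alpha$. The Lyapunov–Perron construction gives bounds independent of the period of $\Pi$.

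Put $n_\pm=V-\phi_\pm$ and $\Lambda=n_+n_-/2=E+O(\kappa)$. Invariance of the graphs implies

$$
\dot n_\pm=\big[\mp\partial_x\big(x\sqrt{\rho-x^2/2}\big)+O(\kappa)\big]n_\pm,\qquad\text{so}\qquad\dot\Lambda=O(\kappa)\Lambda .
$$

An orbit entering the box with $\Lambda=0$ converges to $O$. An orbit entering with $0<|\Lambda|\le\Lambda_0$ leaves after a time $T$ between $\frac12|\ln|\Lambda||$ and $\frac32|\ln|\Lambda||$. During this passage $\Lambda$ changes by $O(\kappa|\Lambda|^{3/4})$.

*Step 2: the residual magnetization.* The unstable manifold of $O$ is given by $n_+=0$ and $w=w^u(x,\sigma)$. Here $w^u=O(x^2+\kappa)$ and $\partial_xw^u=O(|x|+\kappa)$. Subtracting its invariance equation, we find for $\tilde w=w-w^u$ that

$$
\dot{\tilde w}=-(\alpha+O(\kappa))\tilde w+O\big((|x|+\kappa)|n_+|\big).
$$

Since $|x|\le C(|n_+|+|n_-|+\kappa)$, the last term is $O(n_+^2+|\Lambda|+\kappa|n_+|)$. Also $|n_+|\le Cre^{-2\sigma/3}$, with $\sigma$ measured from entry. Integration gives

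$$
\tilde w_{\rm exit}=e^{-(\alpha+O(\kappa))T}\big[w_{\rm entry}+O(r^2+\kappa+|\Lambda|^{1/2})\big].
$$

An orbit that has just gone around a lobe spent a fixed time in $x^2\ge\frac14$. It then reached the box within time $\sqrt2\ln(1/r)+C$. Hence $w_{\rm entry}\ge c_1r^{1/4}$, which dominates the error terms. Thus

$$
c_2|\Lambda|^{2\alpha}\le\tilde w_{\rm exit}\le C|\Lambda|^{\alpha/3}.
$$

*Step 3: the flight around a lobe.* At $\kappa=0$ the flight conserves $\Lambda$. In general, therefore, it changes $\Lambda$ by $\kappa D_\pm(\Lambda,\tilde w,\sigma)$, where $D_\pm$ is a $C^2$ function of the exit data and the sign labels the lobe. Define $d_\pm(\sigma)=D_\pm(0,0,\sigma)$.

For $\Pi=0$ and $\kappa\to0$, $D_\pm(0,\tilde w,\sigma)$ is the Melnikov integral of $-\ell\dot x_h^2-x_h\dot x_hw$. In this integral $w$ is its homoclinic value plus $\tilde we^{-\alpha(\sigma'-\sigma)}$, with $w$ cut off where it is large. Setting $\tilde w=0$ proves (a). Differentiating at $\tilde w=0$, where the cutoff is inactive, gives

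$$
\partial_{\tilde w}D_\pm=-\int x_h\dot x_h\,e^{-\alpha(\sigma'-\sigma)}d\sigma'=-\frac\alpha2\int x_h^2\,e^{-\alpha(\sigma'-\sigma)}d\sigma'<0 .
$$

By continuity this derivative stays negative and bounded away from zero for small $\Lambda_0,\kappa,\|\Pi\|$.

Combining the three steps, successive entry values with $0<|\Lambda|\le\Lambda_0$ satisfy

$$
\kappa\big(d_{\min}-C|\Lambda|^{\alpha/3}\big)\le\Lambda_{\rm next}-\Lambda\le\kappa\big(d_{\max}-c_3|\Lambda|^{2\alpha}\big). \tag{9}
$$

The terms $O(\kappa|\Lambda|^{3/4})$ have been absorbed, since $2\alpha<3/4$. The constants $\Lambda_0,c_3,C$ do not depend on $\kappa$.

*Step 4: proof of (b).* By (a), $\rho\le1+O(\kappa+\|\Pi\|)$. Lemma 3 and continuity then give $\mathcal G<0$ for $|E|\ge\Lambda_0/4$, $E\le2$.

Take $\Pi=0$ first. In this energy range the dynamics is attracted to an invariant surface on which $w$ equals its periodic response up to $O(\kappa)$ [16]. On that surface the energy change per lap is $\kappa\mathcal G+O(\kappa^2)$. Near the bottom of a well, measure energy from the perturbed equilibrium. Both terms then vanish linearly in that energy, and the first dominates because $4/(a^2+2)<2<2\ell$.

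So orbits with $E\ge\Lambda_0/2$ descend to $E<\Lambda_0/2$, and orbits with $E\le-\Lambda_0/2$ converge to one of two hyperbolic sinks. For fixed $\kappa$, compactness extends both statements to small $\|\Pi\|$.

In the remaining layer, (9) shows that after the first full lap $\Lambda$ falls by at least $\kappa|d_{\max}|$ on every lap. Each orbit therefore either lands on $\Lambda=0$ and converges to $O$, or descends to a sink. The separatrices return with $\Lambda=\kappa d_\pm<0$, so they go to the sinks.

Now perturb as in Lemma 2. By compactness, every orbit enters a small neighborhood of a sink or of $O$ within a bounded time. Near a sink it converges to the continuation of that sink. Near $O$ it either converges to the continuation of $O$, or leaves close to a separatrix and is captured by a sink. These continuations are the unique bounded solutions near hyperbolic ones, so they are periodic or quasiperiodic. This proves (b).

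*Step 5: proof of (c).* Put $\Lambda_*=\kappa d_{\min}/2$. For small $d_{\min}$ we have $c_3\Lambda_*^{2\alpha}>4d_{\min}$. By (9), $|\Lambda|=\Lambda_*$ then implies $\Lambda_{\rm next}<-\Lambda_*$. Again by (9), there is a small $\Lambda_1>0$ such that $|\Lambda|=\Lambda_1$ implies $\Lambda_{\rm next}>\Lambda_*$.

On the entry section take

$$
N_0=\{-\Lambda_*\le\Lambda\le-\Lambda_1\},\qquad N_1=\{\Lambda_1\le\Lambda\le\Lambda_*\},
$$

with $w$ in the entry range of Step 2. Return times on these sets are bounded. Every path crossing $|\Lambda|\le\Lambda_*$ has subpaths in $N_0$ and in $N_1$ whose images cross it again. This is the stretching property. ∎

*Proof of Theorem 3.* By Lemma 4(a), $d(\rho)$ has a unique zero $\rho_h=1+O(\kappa)$, and $d'(\rho_h)=\alpha|J'(\alpha)|/4+O(\kappa)$. Parts (b) and (c) of that lemma, with $\Pi=0$, give (i).

For (ii), take $\Pi=(0,\eta\kappa^{-1}\cos\delta\sigma,0)$. For $\rho-\rho_h=O(\eta)$, Melnikov's formula gives

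$$
d_\pm(\sigma)=d(\rho)\pm(\eta/\kappa)|\mathcal M(\delta)|\cos(\delta\sigma+\varphi)+O(\eta^2)
$$

in $C^2$. Here $\mathcal M$ is the Fourier transform of the $V$ component of the bounded adjoint solution along the homoclinic orbit at $\rho_h$.

That component is real and equals $\dot x_h+O(\kappa)$ in an exponentially weighted norm. Hence

$$
\mathcal M(\delta)=-i\sqrt2\,\pi\delta\operatorname{sech}(\pi\delta/2)+O(\kappa)
$$

in $C^1[0,\delta_0]$. The imaginary part vanishes at $\delta=0$, so its error is $O(\kappa\delta)$. Thus $\mathcal M\ne0$ on all of $(0,\delta_0]$.

Put $C(\delta)=|\mathcal M(\delta)|/\kappa d'(\rho_h)$. For $\rho<\rho_h-C(\delta)\eta-O(\eta^2)$ we have $d_{\max}<0$, and the dynamics is regular. For $|\rho-\rho_h|<C(\delta)\eta-O(\eta^2)$ the function $d_+$ has simple zeros. These give transverse homoclinic orbits and hence a horseshoe [13]. This proves (4).

For (iii), let $x_p$ be the periodic solution of $\ddot x_p+\lambda\dot x_p-\rho x_p=\eta\cos\delta\sigma$. Then

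$$
\langle x_p^2\rangle=\frac{\eta^2}{2[(\delta^2+\rho)^2+\lambda^2\delta^2]}=\frac{\eta^2}{2\delta^4}+O(\delta^{-6}).
$$

Replace $x$ by $x+x_p$. In the variables $(x,\dot x,z)$, the vector field of (3) becomes

$$
\mathcal F+x_p\,(0,-3x^2-z,2\kappa x)+x_p^2\,(0,-3x,\kappa)-x_p^3\,(0,1,0), \tag{10}
$$

where $\mathcal F$ is the unforced field.

Consider a term $f(\sigma)U$ in which $f$ has zero mean. It is removed by the near-identity change generated by $\tilde fU$, where $\tilde f$ is the zero-mean primitive of $f$. This leaves a term $\pm\tilde f[\mathcal F,U]$, which again has zero mean and is smaller by a factor $1/\delta$. All other new terms contain at least $x_p\tilde f$ or $\tilde f^2$, and are $O(\delta^{-5})$.

Three such steps remove the term linear in $x_p$, and one step removes the oscillating part of $x_p^2$. What remains is

$$
\mathcal F+\langle x_p^2\rangle(0,-3x,\kappa)+O(\delta^{-5}).
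$$

Shift $z$ by $\kappa\langle x_p^2\rangle/\alpha$. The result is (8) with $\|\Pi\|=O(\delta^{-5})$ and with $\rho$ replaced by

$$
\rho_{\rm eff}=\rho-(3+\kappa/\alpha)\langle x_p^2\rangle . \tag{11}
$$

By Lemma 4(a), $d_\pm=d(\rho_{\rm eff})+O(\delta^{-5})$. Parts (b) and (c) now give (5).

Finally, regularity and stretching are both open conditions. They therefore pass to (1), uniformly on compact subsets of the regular and chaotic parameter intervals. Lemma 2 allows one choice of material constants for the whole finite list. ∎

### D. Sustained chaos and its removal

A horseshoe need not attract, so the chaos above may be transient. The same reduction also gives chaos that cannot die out.

**Theorem 4.** *On an open set of parameters with $h_r=0$, Eq. (1) has an open set of initial data for which every solution is bounded and has a positive largest Lyapunov exponent. A suitable weak near-resonant field with large $\delta$ makes all these solutions converge to a single regular response.*

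*Proof.* For $\eta=0$, the Lorenz equations with Prandtl number $10$, geometric factor $8/3$ and Rayleigh number $r_L$ are equivalent to (3) with [12]

$$
\lambda=11,\quad\alpha=\tfrac83,\quad\kappa=\tfrac{52}3,\quad\rho=10(r_L-1).
$$

At $r_L=28$, Tucker's theorem [22] gives a singular hyperbolic attractor. That is, there is a dominated splitting $E^s\oplus E^{cu}$, with $E^s$ contracted and with area expanded on the two-dimensional bundle $E^{cu}$.

For any ergodic measure on the attractor, the smaller exponent on $E^{cu}$ is $-8/3$ if the measure sits at the origin, and $0$ otherwise. The higher modes contract at rate at least $9\lambda/2=99/2$. By the semi-uniform ergodic theorem [23], $E^{cu}$ therefore dominates the $W$ directions uniformly.

Hence, for a large time step, the product system has a trapping region with a strictly invariant cone field around $E^{cu}$. The area of every two-plane in the cone is multiplied by more than $2$ at each step. These properties are $C^1$ open, as in the argument of Turaev and Shilnikov for periodically perturbed Lorenz attractors [24], so they hold for (1). After $n$ steps the derivative along any trapped orbit has norm at least a constant times $2^{n/2}$.

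Now choose $\eta$ so that $(3+\kappa/\alpha)\eta^2/2\delta^4=275$, and let $\delta\to\infty$. Then $x_p=O(1)$, and $\dot x_p(0)=O(1)$ as well. First-order averaging of (10) again gives (11), now with $\rho_{\rm eff}\to-5$. This corresponds to $r_L=1/2$, where the origin of the Lorenz system is hyperbolic and globally attracting. For large fixed $\delta$, all the initial data above are thus attracted to one hyperbolic solution. This property passes to (1) as in Step 4. ∎

## IV. Summary and Conclusions

We have derived period doubling, quasiperiodicity and the near-resonant control of chaos from the ribbon field equations, with no mode truncation and no field-dependent elastic constant. The onset of chaos moves in the directions observed in experiment. At small detuning the perturbation rocks the separatrix, and the onset advances linearly in $h_r$. At large detuning it stiffens the slow mode on average, and the onset is delayed by an amount proportional to $h_r^2/\delta^4$. These two scaling laws could be tested directly.

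Equation (4) also suggests why the earlier simulations found the reverse order. Their Poincaré maps at the smallest detuning cover much less than one beat period [5]. The phase of the perturbation is then effectively frozen, and a first-order shift can have either sign. We have not proved that this explains their data.

The results have definite limits. They are asymptotic, with $p$ close to $1$ and both lowest modes soft, and they do not cover the numerical parameter values of [4,5]. Theorem 1 gives any finite number of doublings, not an infinite cascade for one ribbon. Theorem 3 locates the first horseshoe, which may precede the first chaotic attractor. Theorem 4 proves that sustained chaos can be suppressed, but we have not proved that it can be induced.
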